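\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\swapnumbers
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{ex}[theorem]{Example}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hq}{\mathbb{H}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\gt}{\mathbin{\widehat\otimes}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}

\begin{document}

\title{$K$-theory equivariant with respect to a compact Lie group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every compact Lie group $G$ we determine the $RO(G)$-graded rings $\pi_\star KU_G$ and $\pi_\star KO_G$, and the effect on them of restrictions, transfers, power operations, and Adams operations. The real ring, torsion included, is the quotient of an explicit ring of characters on $G\times C_2$ by one element. It is spanned by transfers of products of Thom classes with six universal classes, none of which can be omitted.
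\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a compact Lie group. This paper describes the $RO(G)$-graded coefficients of $G$-equivariant complex and real $K$-theory, as rings and with their operations. Balderrama \cite{Bal} gave such a description when $G$ is an elementary abelian $2$-group. We remove the hypothesis on $G$.

Much is known about the underlying groups. Karoubi \cite{Kar70} expressed them through Clifford modules, extending \cite{ABS}. The complex groups were computed by Karoubi \cite{Kar02} for finite $G$, by Hu--Kriz \cite{HuK} for $(\Z/2)^n$, and by Echterhoff--Pfante \cite{EP} for compact $G$. Our complex basis restates their results, and our characters are the equivariant Chern character of S\l{}omi\'nska and Baum--Connes, as used in \cite{Kar02,FHT}. Power operations on twisted $K$-theory are constructed in \cite{BG}, and a character formula for untwisted power operations appears in \cite{BBS}. We know of no earlier determination of the ring $\pi_\star KO_G$ for general $G$.

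The difficulty is the torsion in the real theory. Characters of $G$ do not see it, and it carries the hidden extensions that are resolved one at a time in \cite{Bal}. We treat it through an isomorphism
\[
\pi_\star KO_G\cong\Big(\bigoplus_{\xi\in RO(G)}\pi_{\xi\sigma}KO_{G\times C_2}\Big)\Big/(\rho_\sigma),
\]
where $\sigma$ is the sign representation of $C_2$ and $\rho_\sigma$ is its Euler class. The additive identification behind this occurs in the proof of \cite[Theorem 3.2]{Kar02}. We show that the ring in parentheses is a ring of explicit functions on $G\times C_2$ to which the operations lift. Products and operations, including those with torsion values, are thereby computed from character tables.

We also give generators that work for all $G$ at once. Apart from Thom classes and transfers, one needs two classes from $O(1)$ and four from $O(2)$. The proof adapts Snaith's approach to Brauer induction \cite{Sna}. In degree zero the result is the real induction theorem of Serre \cite{Ser}; for related theorems on Real representations see \cite{Sch,RT}. Four universal relations among the generators contain, up to Thom classes, all fourteen extension relations of \cite{Bal}. For abelian $G$ we express both rings directly in terms of those of \cite{Bal}.

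The description has two limits. For nonabelian $G$, relations are decided by a criterion on characters rather than by a finite list. Also, dimension-shifting transfers, which arise only for subgroups of infinite index, are computed for $KU$ but not for $KO$.

The complex results are stated in Subsection~\ref{ss:ku} and the real results in Subsection~\ref{ss:ko}.

\subsection{Conventions}

(1) Subgroups are closed, and representations are finite-dimensional and orthogonal. A \emph{degree} is a formal difference $\xi=V-V'$, and $\pi_\xi R_G=[S^V,S^{V'}\wedge R_G]^G$. Our formulas are natural in isometries, so they hold however these groups are assembled into an $RO(G)$-graded ring. The letters $\lambda,\mu$ denote one-dimensional real representations, possibly trivial. Juxtaposition of representations is tensor product.

(2) The Euler class $\rho_V\in\pi_{-V}R_G$ comes from $S^0\subset S^V$, so $\rho_1=0$. If $\lambda\neq1$, the kernel of restriction to $\ker\lambda$ is the image of multiplication by $\rho_\lambda$.

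(3) For $H\subset G$, let $T$ be the tangent space of $G/H$ at the identity coset. The dimension-shifting transfer is $\Tr_H^G\colon\pi_{\xi-T}R_H\to\pi_\xi R_G$. The \emph{transfer} is the degree-preserving map $\tr_H^G(x)=\Tr_H^G(\rho_Tx)$. The two agree for subgroups of finite index.

(4) Let $\Cl(\pm V)$ be the graded Clifford algebra with $v^2=\pm|v|^2$. A real or complex \emph{$V$-module} is a finite-dimensional $\Z/2$-graded $\Cl(V)$-module $M$ with an even $G$-action satisfying $g(vm)=(gv)(gm)$. We give it an invariant inner product for which $V$ acts by self-adjoint operators. Morphisms are even and equivariant, $\Pi$ reverses parity, and $\str$ is the supertrace.

Clifford multiplication $M^0\to M^1$ defines a class $[M]$ in $\pi_VKO_G$ or $\pi_VKU_G$ \cite{ABS}. One has $[\Pi M]=-[M]$ and $[M\gt N]=[M][N]$. Restricting a $(V+U)$-module to $V$ multiplies its class by $\rho_U$. We use the following consequence of Karoubi's theorem \cite{Kar70}, which is recalled in \cite[Theorem 1.3]{Kar02}.
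\begin{enumerate}
\item[(K)] Every class in $\pi_VKO_G$ or $\pi_VKU_G$ is $[M]$ for some $V$-module $M$.
\end{enumerate}
This form can also be read off from Kasparov's periodicity theorem \cite[\S5]{Kas}. The Bott element gives an isomorphism $KK^G(\Cl(V),\R)\to\pi_VKO_G$ taking $M$ to $[M]$, and any cycle can be averaged and then replaced by the kernel of its operator. The complex case is the same.

(5) The \emph{commutant} $\D(M)$ is the graded $G$-algebra of all operators on $M$, equivariant or not, that graded-commute with $V$. As $\Cl(V)$ is graded central simple \cite{Wal},
\[
\End(M)=\Cl(V)\gt\D(M),\qquad \D(M\gt N)=\D(M)\gt\D(N).
\]
Call $M$ a \emph{spinor module} if $\D(M)$ is the ground field. Real spinor modules are given by $\mathrm{Spin}$ structures in dimensions divisible by $8$, and complex ones by $\mathrm{Spin}^c$ structures in even dimensions. Their classes are invertible \cite{Ati68}, and a \emph{Thom class} is a quotient of two of them. For a complex representation $E$ we put $b_E=[\Lambda^*E]$ and $\beta=b_\C$.

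Every $8U$ has a real spinor module $\Delta$. For a virtual degree $\xi$, a $\xi$-module means a $(\xi+8U)$-module $M$ with $U$ large, and its class is $[M]/[\Delta]$. The choice of $U$ is immaterial by Lemma~\ref{l:morita}.

\section{Complex $K$-theory}

\subsection{Summary}\label{ss:ku}

\begin{theorem}\label{t:ku}
The statements of this subsection hold for every compact Lie group $G$.
\end{theorem}

They are proved in Subsections~\ref{ss:char}--\ref{ss:ops}.

\subsubsection{Characters}\label{s:char}
Let $g\in G$, and let $C$ be the closed subgroup it generates. Restrict $x\in\pi_VKU_G$ to $\wt{KU}_C(S^{V^g})=R(C)\otimes\pi_{V^g}KU$ and evaluate the first factor at $g$. The result is the \emph{character} $x(g)$. Thom classes have nowhere vanishing characters, so the definition extends multiplicatively to all degrees:
\[
x(g)\in\C\otimes\pi_{\xi^g}KU\qquad\text{for }x\in\pi_\xi KU_G.
\]
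The target is zero if $\dim\xi^g$ is odd. Otherwise an orientation of $\xi^g$ identifies it with $\C\beta^{\dim\xi^g/2}$, and we declare this generator to have length $1$.

For example, $\rho_V(g)$ is $1$ if $V^g=0$ and is $0$ otherwise. For a complex line $L$, the value $b_L(g)$ is $1-L(g)$ if $L(g)\neq1$ and is $\beta$ otherwise. This gives the character of any Thom class, since over $C$ such a class is a signed linear character times a monomial in the $b_L^{\pm1}$.

Put $D_V(g)=\det(1-g\mid V/V^g)$ and $D_{V-V'}=D_V/D_{V'}$. For $x,y\in\pi_\xi KU_G$, the integrand of
\[
\langle x,y\rangle=\int_G\frac{x(g)\overline{y(g)}}{D_\xi(g)}\,dg
\]
is a virtual character of $G$, and this pairing is positive definite. In particular, a class is determined by its character on any dense subset of $G$.

\subsubsection{Generators}\label{s:kugen}
If $\dim\xi$ is even, then $\pi_\xi KU_G$ is spanned by the classes $\tr_H^G(t)$ with $H\subset G$ and $t$ a Thom class of $H$. If $\dim\xi$ is odd, it is spanned by the classes $\rho_{\det\xi}\tr_H^G(t)$.

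\subsubsection{Basis}\label{s:kubasis}
Let $\lambda=\det\xi$ and $G_0=\ker\lambda$, and choose $d\in\{1,2\}$ with $d\equiv\dim\xi\bmod2$. Orient $\xi-\lambda$, and let $\wt G\to G$ be its spin double cover, with kernel $\{1,z\}$. Let $t$ be the resulting Thom class of $\wt G$ in degree $\xi-\lambda-(d-1)$. A \emph{spin character} is an irreducible character on which $z$ acts by $-1$. Write $\tilde g$ for a lift of $g$. Then $\pi_\xi KU_G$ has the following orthonormal basis.
\begin{enumerate}
\item If $d=1$, there is one class for each pair $\phi\neq\phi\lambda$ of spin characters of $\wt G$. Its character is $2\phi(\tilde g)t(\tilde g)$ outside $G_0$ and zero on $G_0$.
\item If $d=2$ and $\lambda=1$, there is one class for each spin character $\phi$ of $\wt G$. Its character is $\phi(\tilde g)t(\tilde g)\beta$.
\item If $d=2$ and $\lambda\neq1$, there is one class for each pair $\phi\neq\phi'$ of $\wt G$-conjugate spin characters of $\wt G_0$. Its character is $(\phi-\phi')(\tilde g)t(\tilde g)\beta$ on $G_0$ and zero outside $G_0$.
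\end{enumerate}

\subsubsection{Products and restrictions}\label{s:prod}
Directly from the definition,
\[
(xy)(g)=x(g)y(g),\qquad (f^*x)(h)=x(f(h))
\]
for any homomorphism $f\colon H\to G$. An element $a\in G$ maps $\xi^h$ to $\xi^{aha^{-1}}$, and the conjugate of a class $x$ of a subgroup has character $g\mapsto a\cdot x(a^{-1}ga)$. This includes the Weyl action.

\subsubsection{Transfers}\label{s:tr}
Whenever $(G/H)^g$ is finite,
\[
\tr_H^G(x)(g)=\sum_{aH\in(G/H)^g}a\cdot x(a^{-1}ga),
\]
and the same formula holds for $\Tr_H^G$. Such $g$ are dense in $G$, so this determines both maps.

\subsubsection{Power operations}\label{s:pow}
Let $P_n\colon\pi_\xi KU_G\to\pi_{\xi\otimes\R^n}KU_{G\wr\Sigma_n}$ be Atiyah's operation $[M]\mapsto[M^{\gt n}]$ \cite{Ati66}, extended multiplicatively to virtual degrees. Let $w\in G\wr\Sigma_n$ have cycles of lengths $m_j$ with cycle products $g_j\in G$. Projection to one coordinate of each cycle identifies $(\xi\otimes\R^n)^w$ with $\bigoplus_j\xi^{g_j}$, and
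\[
P_n(x)(w)=\prod_j m_j^{\dim\xi^{g_j}/2}\,x(g_j).
\]
The norm from a subgroup $H$ of index $n$ is the restriction of $P_n$ along $G\to H\wr\Sigma_n$.

\subsubsection{Adams operations}\label{s:adams}
For $x\in\pi_VKU_G$ and $\ell\neq0$,
\[
(\psi^\ell x)(g)=\begin{cases}\ell^{\dim V^g/2}\,x(g^\ell)&\text{if }V^{g^\ell}=V^g,\\0&\text{otherwise.}\end{cases}
\]
If $G$ is finite of order prime to $\ell$, then $\psi^\ell$ extends to a ring automorphism of $\pi_\star KU_G[\frac1\ell]$ \cite{HiK}. The first line then holds in every degree $\xi$.

\subsection{Characters}\label{ss:char}

\begin{lemma}\label{l:char}
Let $M$ be a complex $V$-module, and orient $V^g$ by an orthonormal basis $e_1,\dots,e_{2k}$. Then
\[
[M](g)=(2i)^{-k}\str(e_1\cdots e_{2k}\,g\mid M)\,\beta^k.
\]
\end{lemma}
\begin{proof}
As a $V^g$-module for $C$, we have $M=\Lambda^*\C^k\gt U$ for a graded representation $U$ of $C$. Hence $[M](g)=\str(g\mid U)\beta^k$. On $\Lambda^*\C$ the operator $e_1e_2$ is $i$ in even degree and $-i$ in odd degree, so its supertrace is $2i$.
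\end{proof}

\begin{lemma}\label{l:orth}
Let $M,N$ be complex $V$-modules, and let $\mathcal H$ be the graded $G$-representation of all linear maps $M\to N$ that graded-commute with $V$. Then
\[
[N](g)\overline{[M](g)}=D_V(g)\str(g\mid\mathcal H).
\]
\end{lemma}
\begin{proof}
Let $e_1,\dots,e_m$ be an orthonormal basis of $V^g$, and put $u=e_1\cdots e_mg$. We compute in two ways the supertrace of the operator $\Phi(f)=(-1)^{m|f|}ufu^{-1}$ on the space of all linear maps $M\to N$.

By Convention (5) applied to $M\oplus N$, this space is $\Cl(V)\gt\mathcal H$. On $\mathcal H$ the operator $\Phi$ is $g$. On $\Cl(V)$ it is induced by the isometry that is $-1$ on $V^g$ and $g$ on the complement. Thus $\str\Phi=2^mD_V(g)\str(g\mid\mathcal H)$.

If $m$ is odd, then $\Phi$ permutes the four spaces of maps $M^a\to N^b$ and fixes none of them. So $\str\Phi=0$, and both characters vanish at $g$. If $m$ is even, then $\str\Phi=\str(u\mid N)\overline{\str(u\mid M)}$, because $u$ is unitary. This equals $2^m[N](g)\overline{[M](g)}$ by Lemma~\ref{l:char}.
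\end{proof}

\begin{prop}\label{p:onb}
Choose one module from each pair $S\not\cong\Pi S$ of simple complex $\xi$-modules. Their classes form an orthonormal basis of $\pi_\xi KU_G$, and the assertions of \ref{s:char} hold.
\end{prop}
\begin{proof}
Taking $M=N$ to be a spinor module in Lemma~\ref{l:orth} gives $|[M](g)|^2=D_V(g)$. So Thom classes have nowhere vanishing characters, and multiplying by one does not change the integrand of the pairing. We may therefore assume $\xi=V$.

By (K) and Lemma~\ref{l:orth} the integrand is a virtual character, and
\[
\langle[N],[M]\rangle=\dim\Hom(M,N)-\dim\Hom(M,\Pi N).
\]
Schur's lemma gives orthonormality. If $S\cong\Pi S$, then $\D(S)^G$ contains an odd unit, which can be scaled to an involution. This extends $S$ to a $(V+1)$-module, so $[S]$ is a multiple of $\rho_1=0$. Hence the chosen classes span by (K).
\end{proof}

\subsection{Basis}

The next two lemmas apply to real and complex modules alike.

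\begin{lemma}\label{l:morita}
\begin{enumerate}
\item If $\Delta$ is a spinor module for $U$, then $\Delta\gt-$ is an equivalence from $V$-modules to $(U+V)$-modules that preserves commutants.
\item Let $M$ be a nonzero $V$-module and $M'$ a nonzero $V'$-module, with $\D(M)\cong\D(M')$ as graded $G$-algebras. Then $\Delta\gt M\cong M'\gt\Delta'$ for some spinor modules $\Delta,\Delta'$. In particular $[M]=t[M']$ for a Thom class $t$.
\end{enumerate}
\end{lemma}
\begin{proof}
Any graded equivariant module $X$ over $\End(Y)$ equals $Y\gt\Hom_{\End(Y)}(Y,X)$. Operators graded-commuting with $\End(Y)$ act through the second factor. Taking $Y=\Delta$ proves (1).

For (2), first tensor $M$ with a spinor module for $8V'$, so that $V=V'+U$. The isomorphism of commutants makes $M$ a module over $\Cl(V')\gt\D(M')=\End(M')$, and this action graded-commutes with $U$. Thus $M=M'\gt\Delta'$ for a $U$-module $\Delta'$. Now $\D(M)=\D(M')\gt\D(\Delta')$ forces $\D(\Delta')$ to be one-dimensional.
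\end{proof}

Let $d\geq1$ be congruent to $\dim\xi$, modulo $8$ in the real case and modulo $2$ in the complex case. Define $\lambda$, $\wt G$, $z$ and $t$ as in \ref{s:kubasis}. Let $E_\xi$ be the group obtained from $\wt G$ by adjoining $J_1,\dots,J_{d-1}$, with $z$ central and
\[
J_j^2=z,\qquad J_iJ_j=zJ_jJ_i\quad(i\neq j),\qquad
\tilde gJ_j\tilde g^{-1}=\begin{cases}J_j&\text{if }\lambda(g)=1,\\ zJ_j&\text{if }\lambda(g)=-1.\end{cases}
\]
It contains $\wt G$ with index $2^{d-1}$. Put $k=\lfloor d/2\rfloor$ and $J=(-1)^{\lfloor(d-1)/2\rfloor}J_1\cdots J_{d-1}$.

\begin{lemma}\label{l:E}
The category of $\xi$-modules is equivalent to that of representations $N$ of $E_\xi$ on which $z=-1$. If $N$ has character $\chi_N$, then the complexified class of its module has character
\begin{equation}\label{e:plus}
2(2i)^{-k}\chi_N(J\tilde g)\,\beta^k\,t(\tilde g)\quad\text{if }\lambda(g)=(-1)^d,\qquad 0\quad\text{otherwise.}
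\end{equation}
\end{lemma}
\begin{proof}
Over $\wt G$, the degree $\xi-\lambda-(d-1)$ has a spinor module on which $z=-1$. By Lemma~\ref{l:morita}(1), $\xi$-modules for $G$ correspond to $(\lambda+(d-1))$-modules $M$ for $\wt G$ on which $z=-1$. The class of the former is $t[M]$.

Let $e_0$ be a unit vector of $\lambda$, and let $e_1,\dots,e_{d-1}$ be the remaining basis vectors. Then $M=N\oplus e_0N$ is determined by its even part $N$, together with the action of $\wt G$ and of the generators $J_j=e_0e_j$ of the even Clifford algebra. This proves the equivalence.

The fixed space of $g$ in $\lambda+(d-1)$ has even dimension exactly when $\lambda(g)=(-1)^d$. In that case the ordered product of the $e_j$ fixed by $g$ is $J$, and $e_0$ anticommutes with $J\tilde g$. So $\str(J\tilde g\mid M)=2\chi_N(J\tilde g)$, and Lemma~\ref{l:char} applies.
\end{proof}

\begin{prop}
The basis of $\pi_\xi KU_G$ is as stated in \ref{s:kubasis}.
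\end{prop}
\begin{proof}
Combine Proposition~\ref{p:onb} with Lemma~\ref{l:E}, noting that $\Pi$ replaces $N$ by $e_0N$. If $d=1$, then $E_\xi=\wt G$ and $e_0N\cong N\otimes\lambda$.

Let $d=2$ and let $N$ be irreducible. If $\lambda=1$, then $J_1$ acts by $\pm i$ and $\Pi$ changes the sign. If $\lambda\neq1$, then $N$ is induced from the $i$-eigenspace of $J_1$, which is an arbitrary irreducible spin representation $\phi$ of $\wt G_0$. The other eigenspace is its conjugate $\phi'$, and $\Pi$ exchanges $\phi$ and $\phi'$. In each case \eqref{e:plus} gives the stated character.
\end{proof}

\subsection{Transfers}

Call $g$ \emph{generic} if $C$ contains the identity component $Z$ of the centralizer of $g$. Generic elements are dense \cite[\S1]{Seg}. The group $Z$ acts transitively on each component of $(G/H)^g$. So for generic $g$, the set $(G/H)^g$ is finite for every $H$.

\begin{prop}\label{p:tr}
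The formula of \ref{s:tr} holds. For subgroups of finite index, transfer is induction of modules.
\end{prop}
\begin{proof}
We may assume $\xi=V$. Embed $G/H$ in a complex representation $U$, and write $U=T\oplus U'$ over $H$. Then $b_U\Tr_H^G(x)$ is the pullback of
\[
b_Ux\in\wt{KU}_H(S^{V+U'})=\wt{KU}_G\big(S^V\wedge(G_+\wedge_HS^{U'})\big)
\]
along the collapse map $S^U\to G_+\wedge_HS^{U'}$.

If $(G/H)^g$ is finite, then $g$ fixes no nonzero tangent vector at its fixed points. On $g$-fixed points the collapse is therefore the pinch map $S^{U^g}\to\bigvee_{(G/H)^g}S^{U^g}$. Evaluating at $g$ and dividing by $b_U(g)$ gives the formula for $\Tr$. It holds for $\tr$ because $\rho_T(a^{-1}ga)=1$ for every fixed coset $aH$.

By Lemma~\ref{l:char}, the same formula gives the character of an induced module. This proves the last claim.
\end{proof}

\subsection{Generators}

A \emph{block} is a $V$-module $B$ which, on forgetting the group, is either simple or a sum of two isomorphic simple modules with even endomorphism algebra $\R$. If $\D(B)^0$ is $\Hq$ or $M_2(\R)$, we also require the group to preserve a subalgebra of it isomorphic to $\C$.

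\begin{lemma}\label{l:torus}
Let $M$ be a real or complex $V$-module. There are finitely many subgroups $H$ and integers $n_H$ such that $\sum n_H\tr_H^G(1)=1$ in $RO(G)$, and such that each $M|_H$ is a sum of modules induced from blocks over subgroups of finite index in $H$.
\end{lemma}
\begin{proof}
The isometries in $\D(M)^0$ form a group $Q$, which is a product of at most two groups of the form $O(n)$, $U(n)$ or $Sp(n)$. The group $G$ normalizes $Q$, so it acts on the manifold $X$ of maximal tori of $Q$. This manifold is the quotient of a connected compact Lie group by the normalizer of a maximal torus, and so is rationally acyclic.

Give $X$ a finite $G$-CW structure \cite{Ill}, and let $n_H$ be the alternating count of the cells of type $G/H$. At a generic $g$, Proposition~\ref{p:tr} shows that $\sum n_H\tr_H^G(1)$ has character
\[
\sum n_H\,|(G/H)^g|=\chi(X^g).
\]
This is the Lefschetz number of $g$ on $X$, which is $1$.

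Each $H$ that occurs normalizes a maximal torus of $Q$. It therefore permutes the summands of $M$ that are isotypic for both this torus and $\Cl(V)$. By the standard form of the maximal tori, these summands are simple over $\Cl(V)$, except that each factor $SO(2)$ of the torus of an $O(n)$ gives a sum of two isomorphic simple modules. When the even commutant of a summand is $\Hq$ or $M_2(\R)$, the torus generates a copy of $\C$ in it. So each summand is a block for its stabilizer in $H$.
\end{proof}

\begin{prop}
The classes listed in \ref{s:kugen} span.
\end{prop}
\begin{proof}
By Frobenius reciprocity, $[M]=\sum n_H\tr_H^G[M|_H]$. So transfers of classes of blocks span. The commutant of a complex block is $\C$ in even dimension, and is $\C\otimes\Cl(\mu)$ for some $\mu$ in odd dimension.

Restricting a spinor module for $8U$ to $7U$ shows that
\begin{equation}\label{e:rho}
\rho_U\text{ is the class of a module with commutant }\Cl(U).
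\end{equation}
By Lemma~\ref{l:morita}(2), the class of a block is therefore $t$ or $\rho_\mu t$. The degree of $t$ is orientable, so $\mu$ is the restriction of $\det\xi$.
\end{proof}

\subsection{Operations}\label{ss:ops}

\begin{prop}
The formulas of \ref{s:pow} and \ref{s:adams} hold.
\end{prop}
\begin{proof}
Both sides of each formula are multiplicative, so we may assume $x=[M]$ lies in an actual degree $V$.

For $P_n$, restriction to a Young subgroup and conjugation reduce us to $w=(g,1,\dots,1;c)$ with $c$ an $m$-cycle. Both sides vanish if $\dim V^g$ is odd. Otherwise write $M=\Lambda^*\C^k\gt U$ as in Lemma~\ref{l:char}. Over $V^g\otimes\R^m$ we then have
\[
M^{\gt m}=\Lambda^*(\C^k\otimes\C^m)\gt U^{\gt m}.
\]
The first factor has character $\beta^k\prod_{\zeta^m=1,\,\zeta\neq1}(1-\zeta)^k=m^k\beta^k$ at $w$. The supertrace of $w$ on the second factor is $\str(g\mid U)$. The product of these is $m^kx(g)$.

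The operation $\psi^\ell$ acts on both factors of $R(C)\otimes\pi_{V^g}KU$. On the first it replaces evaluation at $g$ by evaluation at $g^\ell$. On the second it is multiplication by $\ell^{\dim V^g/2}$. So $(\psi^\ell x)(g)$ is $\ell^{\dim V^g/2}$ times the restriction of $x(g^\ell)$ along $S^{V^g}\subset S^{V^{g^\ell}}$. This inclusion is null unless it is an equality.
\end{proof}

\section{Real $K$-theory}

Write $\theta$ for complexification, $r$ for realification, and $\alpha\in\pi_1KO$ for the Hopf class. Let $\sigma$ be the sign representation of $C_2=\{\pm1\}$.

\subsection{Summary}\label{ss:ko}

\begin{theorem}\label{t:ko}
The statements of this subsection hold for every compact Lie group $G$, with $G$ abelian in \ref{s:ab}.
\end{theorem}

They are proved in Subsections~\ref{ss:cover}--\ref{ss:ab}.

\subsubsection{Ring structure}\label{s:ring}
Put $\M_\xi=\pi_{\xi\sigma}KO_{G\times C_2}$. For $x\in\M_\xi$, write $x_\pm(g)=(\theta x)(g,\pm1)$. Thus $\rho_\sigma\in\M_{-1}$ has $(\rho_\sigma)_+=0$ and $(\rho_\sigma)_-=1$.
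\begin{enumerate}
\item The multiplicative map $x\mapsto(x_+,x_-)$ is injective on each $\M_\xi$.
\item Restriction to $G$ induces a ring isomorphism $\M_\star/(\rho_\sigma)\cong\pi_\star KO_G$.
\end{enumerate}
In particular, $x\in\M_\xi$ maps to zero if and only if $x_+=0$ and $x_-=y_-$ for some $y\in\M_{\xi+1}$.

A $V$-module $M$ becomes a $V\sigma$-module $\widehat M$ for $G\times C_2$ when $-1\in C_2$ acts by the grading. We call $[\widehat M]\in\M_V$ the \emph{lift} of $[M]$. Lifts of Thom classes are Thom classes.

\subsubsection{Basis}\label{s:kobasis}
Take $1\leq d\leq8$ with $d\equiv\dim\xi\bmod 8$, and use the notation of Lemma~\ref{l:E}. Let $\hat t$ be the lift of $t$. For the pairing of \ref{s:char} over $G\times C_2$, the group $\M_\xi$ has an orthogonal basis $\{x_N\}$. It is indexed by the irreducible real representations $N$ of $E_\xi$ on which $z=-1$, and $\langle x_N,x_N\rangle=\dim\End_{E_\xi}(N)$. The function $(x_N)_+$ is \eqref{e:plus}, and
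\[
(x_N)_-(g)=2\chi_N(\tilde g)\,\hat t_-(\tilde g)\quad\text{if }\lambda(g)=1,\qquad0\quad\text{otherwise.}
\]
Products are therefore given by
\[
xy=\sum_N\frac{\langle xy,x_N\rangle}{\langle x_N,x_N\rangle}\,x_N .
\]

Parity reversal acts on this basis by $(x_+,x_-)\mapsto(-x_+,x_-)$. The group $\pi_\xi KO_G$ is the direct sum of the following cyclic groups, each generated by the image of $x_N$:
\begin{enumerate}
\item a copy of $\Z$ for each pair $N\not\cong\Pi N$, on which $x_{\Pi N}=-x_N$;
\item a copy of $\Z/2$ for each $N\cong\Pi N$ such that $(x_N)_-\neq y_-$ for all basis elements $y$ of $\M_{\xi+1}$.
\end{enumerate}
The remaining $x_N$ map to zero.

\subsubsection{Generators}\label{s:kogen}
For any $V$, put $\eta_V=[\Cl(V)]\in\pi_VKO_G$, so that $\eta_1=\alpha$. From now on $W$ denotes a two-dimensional real representation, and $\delta=\det W$. Write $|\Cl(\pm W)|$ for the Clifford algebra placed entirely in even degree. Thus $|\Cl(W)|\cong M_2(\R)$ and $|\Cl(-W)|\cong\Hq$.

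The algebra $\Hq=|\Cl(-W)|$ is the representation $1+\delta+W$. Let $\omega_W\in\pi_{1+\delta+W}KO_G$ be the class of $\Hq\oplus\Hq$ with $v\cdot(a,b)=(\bar vb,va)$.

Next, the spin cover of $O(W)$ defined by $3+3\delta+W$ is isomorphic to $O(2)$, because it is nontrivial over $SO(2)$ and reflections lift to involutions. Tensoring its spinor module with its standard representation gives a module for $O(W)$. Let $\nu_W\in\pi_{3+3\delta+W}KO_G$ be the pullback of its class.

The group $\pi_\xi KO_G$ is spanned by the classes $\tr_H^G(t\,c)$, where $H\subset G$, $t$ is a Thom class of $H$, and $c$ is taken from the following table. Here $\lambda=\det\xi$, and $W$ is a representation of $H$.
\[
\begin{array}{c|cccccccc}
\dim\xi\bmod8&0&1&2&3&4&5&6&7\\\hline
c&1,\ \nu_W&\eta_\lambda,\ \eta_\lambda\nu_W&\eta_W&\rho_\lambda\omega_W&\omega_W&\eta_\lambda\omega_W&\rho_W&\rho_\lambda,\ \rho_\lambda\nu_W
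\end{array}
\]
The transfers of their lifts span $\M_\xi$.

None of the six families $\rho_\lambda,\eta_\lambda,\rho_W,\eta_W,\nu_W,\omega_W$ can be omitted. If one is discarded, then for some $G$ the transfers of arbitrary monomials in Thom classes and the other five fail to span $\pi_\star KO_G$.

\subsubsection{Extensions}\label{s:ext}
Write $x\doteq y$ if $x=ty$ for a Thom class $t$. For all $\mu$ and $W$,
\[
\rho_\mu\rho_W\doteq\eta_{\delta\mu}\omega_{W\mu},\quad
\eta_\mu\eta_W\doteq\rho_{\delta\mu}\omega_{W\mu},\quad
\eta_\mu\rho_W\doteq\rho_{\delta\mu}\nu_{W\mu},\quad
\rho_\mu\eta_W\doteq\eta_{\delta\mu}\nu_{W\mu}.
\]

\begin{ex}
In the notation of \cite{Bal}, with $H=\langle\lambda,\mu\rangle$, one has
\[
\beta^2k_H\doteq\omega_{\lambda+\mu},\quad \tau_{\lambda\mu}^2k_H\doteq\nu_{\lambda+\mu},\quad \tau_\lambda^2h_\lambda\doteq\nu_{2\lambda},\quad \tau_\lambda^2\beta^2h_\lambda\doteq\omega_{2\lambda}.
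\]
Up to Thom classes, the fourteen relations in \cite[3.1.1(4)]{Bal} are the cases of the four above in which $W$ is a sum of lines. For instance, the first gives $\rho_\lambda\rho_\mu\rho_{\lambda\mu}\doteq\alpha\,\omega_{\lambda+\mu}$. The last, for trivial $W$, gives $\rho_\mu\alpha^2\doteq\eta_\mu\nu_{2\mu}$.
\end{ex}

\subsubsection{Mackey structure and operations}
Restriction along $f\times C_2$, transfer from $H\times C_2$ to $G\times C_2$, and the Adams operations of $G\times C_2$ all preserve degrees of the form $\xi\sigma$. So does $P_n$, when followed by restriction along the diagonal
\[
(G\wr\Sigma_n)\times C_2\to(G\times C_2)\wr\Sigma_n.
\]
By naturality, each of these commutes with $\theta$ and covers the corresponding operation on $\pi_\star KO_G$. To evaluate an operation on any class, including a torsion class, choose a preimage in $\M_\star$, apply the formulas of \ref{s:prod}--\ref{s:adams}, and expand the result in the basis \ref{s:kobasis}.

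For the stable $\psi^\ell$ this requires $\ell$ to be odd. For even $\ell$, the map $\theta$ is already injective on $\pi_\star KO_G[\frac1\ell]$.

\subsubsection{Abelian groups}\label{s:ab}
Let $G$ be abelian with character group $G^\vee$. Let $A$ be the elementary abelian quotient of $G$ dual to the group $G^\vee[2]$ of real characters. Choose one character from each pair $L\neq L^{-1}$, and let $F$ be the free abelian group on these, so that $RO(G)=RO(A)\oplus F$. Regard $n\in F$ as a virtual complex representation of dimension $|n|$.

Choose representatives $\chi$ for $G^\vee/G^\vee[2]$. For $p=(\chi,n)$ in $G^\vee/G^\vee[2]\times F$, put
\[
u_p=\chi b_n,\qquad\bar p=(\chi^{-1}(\det n)^{-1},\,n).
\]
If $p=\bar p$, then $\mu=\chi^2\det n$ is real. In that case there is a unique real Thom class $t_p$ with $\theta t_p=u_p\,b_{\mu\otimes\C}\,\beta^{-|n|-1}$. We have
\begin{align*}
\pi_\star KU_G&=\bigoplus_p\pi_\star KU_A\cdot u_p,\\
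\pi_\star KO_G&=\bigoplus_{p=\bar p}\pi_\star KO_A\cdot t_p\ \oplus\bigoplus_{\{p\neq\bar p\}}r(\pi_\star KU_A\cdot u_p).
\end{align*}
Each summand is an isomorphic copy of the ring of $A$ that appears in it.

The first line says that $\pi_\star KU_G=(\pi_\star KU_A\otimes_{R(A)}R(G))[b_L^{\pm1}]$ as rings. In the second, $t_pt_{p'}/t_{pp'}$ is a Thom class of $A$, determined by its complexification. The remaining products follow from the standard identities
\[
x\,r(y)=r(\theta(x)y),\qquad\theta r=1+\psi^{-1},\qquad r\psi^{-1}=r,\qquad\psi^{-1}b_L=-L^{-1}b_L.
\]
These also determine $r$ on $\pi_\star KU_A$, since by \cite[3.1.2]{Bal} each $\pi_{\xi+*}KO_A$ is either free over $\pi_*KO$ or torsion-free.

\subsection{The torsion-free cover}\label{ss:cover}

\begin{prop}\label{p:cover}
The map $M\mapsto[\widehat M]$ identifies $\M_\xi$ with the Grothendieck group of real $\xi$-modules. The assertions of \ref{s:ring} and \ref{s:kobasis} hold.
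\end{prop}
\begin{proof}
Lifting preserves tensor products and spinor modules, so we may assume $\xi=V$. On any $V\sigma$-module, the product of the grading with $-1\in C_2$ is an involution that commutes with all the structure. Its eigenspaces decompose the module as $\widehat M\oplus\Pi\widehat{M'}$. By (K), the lifts of simple $V$-modules therefore span $\M_V$.

Apply Lemma~\ref{l:orth} to the complexifications of $\widehat M$ and $\widehat N$. The element $-1\in C_2$ acts on $\mathcal H$ by parity, so the invariants of $G\times C_2$ are the even invariants of $G$. Hence
\[
\langle\theta[\widehat N],\theta[\widehat M]\rangle=\dim\Hom(M,N).
\]
So the lifts of simple modules are nonzero and orthogonal. They form a basis, and $\theta$ is injective on $\M_V$. Together with Proposition~\ref{p:onb}, this proves \ref{s:ring}(1).

Restriction sends $[\widehat M]$ to $[M]$, so it is onto by (K). Its kernel is $\rho_\sigma\M_{V+1}$ by Convention (2). This proves \ref{s:ring}(2).

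Lemma~\ref{l:E} indexes the simple modules and gives $(x_N)_+$. Consider the module $N\oplus e_0N$ of that lemma at the element $(\tilde g,-1)$. The fixed space in $(\lambda+(d-1))\sigma$ is a line if $\lambda(g)=-1$, and is zero if $\lambda(g)=1$. In the second case the character is the ordinary trace of $\tilde g$, which is $2\chi_N(\tilde g)$. This gives $(x_N)_-$. Also, the lift of $\Pi M$ has class $-\sigma[\widehat M]$, which gives the action of $\Pi$.

It remains to compute the quotient. Multiplication by $\rho_\sigma$ is restriction of $(V+1)$-modules to $V$. Let $S'$ be a simple $(V+1)$-module with extra Clifford generator $e$, and let $S\subset S'$ be a simple $V$-submodule. Then $S'=S+eS$ and $eS\cong\Pi S$. So $S'$ restricts either to $S\oplus\Pi S$ or to $S$, and in the second case $S\cong\Pi S$. Conversely, $S\oplus\Pi S$ always extends to $V+1$. The quotient is thus defined by the relations $S+\Pi S=0$ for all $S$, and $S=0$ for those $S$ that extend. By \ref{s:ring}(1), a simple $S\cong\Pi S$ extends exactly when $[\widehat S]_-=y_-$ for a basis element $y\in\M_{V+1}$.
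\end{proof}

\begin{ex}
The last paragraph shows that $[M]=0$ if and only if $M$ extends to $V+1$. By \eqref{e:rho}, the Euler class $\rho_V\in\pi_{-V}KO_G$ therefore vanishes if and only if $\Cl(V)^G$ contains an odd involution. For $SO(n)$ acting on $\R^n$ with $n$ odd, the invariants are spanned by $1$ and the volume element. So $\rho_V$ is zero if $n\equiv1\bmod4$, and has order $2$ if $n\equiv3\bmod4$.
\end{ex}

\subsection{Generators}

\begin{lemma}\label{l:comm}
The classes $\rho_V$, $\eta_V$, $\nu_W$, $\omega_W$ are represented by modules with respective commutants $\Cl(V)$, $\Cl(-V)$, $|\Cl(W)|$, $|\Cl(-W)|$.
\end{lemma}
\begin{proof}
The first case is \eqref{e:rho}. On the module $\Cl(V)$, the operators $a\mapsto(-1)^{|a|}av$ anticommute with left multiplication by $V$ and square to $-|v|^2$. On $\Hq\oplus\Hq$, right multiplication by $\Hq$ commutes with the Clifford action. In both cases these operators generate the commutant, by a dimension count.

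For $\nu_W$, the commutant is the endomorphism algebra of the standard representation of the covering group $O(2)$. It is generated by the traceless symmetric matrices, which form a copy of $W$.
\end{proof}

\begin{prop}
The classes listed in \ref{s:kogen} span $\pi_\xi KO_G$, and the transfers of their lifts span $\M_\xi$.
\end{prop}
\begin{proof}
Lifting commutes with induction. Since $\theta$ is injective on $\M_\xi$, Proposition~\ref{p:tr} shows that transfers of finite index are given by induction there too. By Lemma~\ref{l:torus} and Frobenius reciprocity, $\M_\xi$ is spanned by transfers of lifts of blocks. By Lemmas~\ref{l:morita}(2) and \ref{l:comm}, it now suffices to identify the commutant $\D$ of a block equivariantly.

For $\dim\xi\equiv0,1,\dots,7$, a simple graded Clifford module has commutant
\[
\R,\quad\Cl(-\R),\quad\Cl(-\R^2),\quad\Cl(-\R^3),\quad\Hq,\quad\Cl(\R^3),\quad\Cl(\R^2),\quad\Cl(\R),
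\]
respectively \cite{ABS,Wal}. In dimensions $0$, $1$ and $7$, the commutant of a block may also be this algebra tensored with $M_2(\R)$.

In dimensions $2$ and $6$, put $W=\D^1$. Then $\D$ is equivariantly $\Cl(-W)$ or $\Cl(W)$, giving $\eta_W$ or $\rho_W$.

In the other dimensions $\D^0$ is $\R$, $M_2(\R)$ or $\Hq$. In the last two cases it has an invariant subalgebra $\R[i]\cong\C$. The elements anticommuting with $i$ form a two-dimensional representation $W$, and $\D^0$ is $|\Cl(W)|$ or $|\Cl(-W)|$. This settles dimensions $0$ and $4$.

In odd dimensions, $\D=Z\otimes\D^0$, where $Z$ is the center of the underlying ungraded algebra. Here $Z=\Cl(-\mu)$ in dimensions $1$ and $5$, and $Z=\Cl(\mu)$ in dimensions $3$ and $7$, for some $\mu$. The degrees of $t$, $\nu_W$ and $\omega_W$ are orientable, so $\mu$ is the restriction of $\det\xi$.
\end{proof}

\begin{prop}
None of the six families can be omitted.
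\end{prop}
\begin{proof}
For the trivial group, $\rho_\lambda=\rho_W=0$, $\eta_\lambda=\alpha$ and $\eta_W=\alpha^2$. Without $\eta_\lambda$, every monomial of odd degree vanishes. Without $\omega_W$, every monomial of degree $4$ vanishes, because $\alpha^4=0$. But $\pi_1KO$ and $\pi_4KO$ are nonzero.

For $\rho_\lambda$, take $G=C_2$ with generator $g$. Here $\pi_{-\sigma}KU_G=\Z\{\rho_\sigma\}$, and transfers from the trivial group vanish in it. Let $x$ be a monomial in the other five families with $\theta x=m\rho_\sigma$. By Lemma~\ref{l:orth}, $2m^2$ is the product of the supertraces of $g$ on the commutants of the factors of $x$. These are $1$ for a Thom class, $0$ or $2$ for $\eta_\lambda$, and $0$ or $4$ for the families indexed by $W$. If $m$ were odd, then $x\doteq\eta_\sigma$, whose dimension is $1$ and not $-1$ modulo $8$. So $m$ is even, and $\rho_\sigma$ is not in the span.

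For the other three families, take $G=SO(2)$ with standard character $L$. The map $\theta$ kills $\rho_\lambda$ and $\eta_\lambda$. By \ref{s:tr}, it also kills all transfers from proper subgroups. Over the connected double cover, with character $w$ satisfying $w^2=L$, every even degree has a unique spin structure. Dividing $\theta x$ by its Thom class gives a Laurent polynomial $f_x(w)$, well defined and multiplicative up to sign. For $W=L^k$, the definitions give
\[
f_{\rho_W},\,f_{\eta_W}=\pm(w^k-w^{-k}),\qquad f_{\nu_W},\,f_{\omega_W}=\pm(w^k+w^{-k}).
\]
Real Thom classes have $f=\pm1$.

Consider a monomial of dimension $2$ modulo $8$ with no factor $\eta_W$. It has either at least three factors $\rho_W$, or exactly one together with some $\omega_W$. In both cases $4$ divides $f'(1)$, whereas $f'_{\eta_L}(1)=\pm2$. The same argument in dimension $6$ shows that $\rho_W$ is needed.

Finally, the degree of $\nu_L$ contains no real Thom class. A monomial in that degree with no factor $\nu_W$ and with $f(1)\neq0$ must therefore contain at least two factors $\omega_W$. So $4$ divides $f(1)$, whereas $f_{\nu_L}(1)=\pm2$.
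\end{proof}

\subsection{Extensions}

\begin{prop}
The four relations of \ref{s:ext} hold.
\end{prop}
\begin{proof}
Let $\epsilon,\epsilon'\in\{\pm1\}$, and consider $\D=\Cl(\epsilon\mu)\gt\Cl(\epsilon'W)$. Let $e$ be a unit vector of $\mu$, and let $w_1,w_2$ be an orthonormal basis of $W$.

The odd element $ew_1w_2$ commutes with all of $\D$, squares to $-\epsilon$, and spans a copy of $\delta\mu$. The elements $ew$ with $w\in W$ form a copy of $W\mu$, generate $\D^0$, and satisfy $(ew)^2=-\epsilon\epsilon'|w|^2$. Hence
\[
\D\cong\Cl(-\epsilon\,\delta\mu)\otimes|\Cl(-\epsilon\epsilon'\,W\mu)|.
\]
By Lemmas~\ref{l:morita}(2) and \ref{l:comm}, the four choices of signs give the four relations.
\end{proof}

\subsection{Abelian groups}\label{ss:ab}

\begin{prop}
The assertions of \ref{s:ab} hold.
\end{prop}
\begin{proof}
Suppose $p=\bar p$. The virtual complex representation $n+\mu\otimes\C-(|n|+1)\C$ has dimension $0$ and determinant $\chi^{-2}$. So $\chi$ defines a spin structure on it, whose Thom class has the complexification required of $t_p$. Real Thom classes in a given degree differ by signed real characters, all of which come from $A$. This gives the uniqueness of $t_p$.

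The class $t_pt_{p'}/t_{pp'}$ lies in degree $2\mu+2\mu'-2\mu\mu'-2$, where $\mu'$ is the real character attached to $p'$. This degree is already spin over $A$, so the class is a Thom class of $A$.

The decompositions below are compatible with tensoring by spinor modules. We may therefore take $\xi=V+n$, with $V$ a representation of $A$ and $n$ an actual representation. The kernel of $G\to A$ acts trivially on $V$ and has character group $G^\vee/G^\vee[2]$. By Lemma~\ref{l:morita}(1), a complex $\xi$-module is thus uniquely of the form
\[
\bigoplus_\chi\ \chi\otimes\Lambda^*n\gt M_\chi,
\]
where each $M_\chi$ is a complex $V$-module for $A$. So the category of complex $\xi$-modules is a direct sum of copies $\mathcal C_p$ of the category of complex $V$-modules for $A$. Proposition~\ref{p:onb} now gives the formula for $\pi_\star KU_G$.

Up to parity, the conjugate of $\Lambda^*n$ is $(\det n)^{-1}\otimes\Lambda^*n$. Hence conjugation takes $\mathcal C_p$ to $\mathcal C_{\bar p}$. A real module is a complex module with an antilinear involution, so the category of real modules splits over the orbits $\{p,\bar p\}$.

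If $p\neq\bar p$, forgetting the complex structure identifies $\mathcal C_p$ with the corresponding real summand. If $p=\bar p$, multiplication by $t_p^{-1}$ and Lemma~\ref{l:morita}(1) identify that summand with the one indexed by $(1,0)$, which consists of the real modules for $A$.

All of this applies to $\xi+1$ as well, compatibly with restriction to $\xi$. By Propositions~\ref{p:onb} and \ref{p:cover}, each $K$-group is the Grothendieck group of $\xi$-modules modulo the restrictions of $(\xi+1)$-modules. The formula for $\pi_\star KO_G$ follows.
\end{proof}

\end{document}
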